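\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fS}{{\mathfrak S}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{definition}
\newtheorem{sit}{}[section]
\newtheorem{example}[sit]{Example}
\newtheorem{remark}[sit]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[sit]{Theorem}
\newtheorem{prop}[sit]{Proposition}
\newtheorem{lemma}[sit]{Lemma}

\begin{document}
\title[Symmetric Discriminant Matrices]{Symmetric Discriminant Matrices for Gorenstein Surface Singularities}
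\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the base of the semi-universal deformation of any normal Gorenstein surface singularity, the liftable vector fields are the image of the K\"ahler differentials under a symmetric homomorphism. On a smoothing component they form a free module if, and only if, the component is smooth. In that case both codimension conditions in the criterion of Buchweitz, Ebeling and Graf von Bothmer are necessary as well as sufficient. We also find free discriminants for non-complete intersections in every dimension at least two. Finally, we construct a smoothable Gorenstein surface singularity with smooth base whose discriminant is not free.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}

In a versal deformation $f:X\to S$ of an isolated complete intersection singularity, the vector fields on $S$ that lift to $X$ form a free module $\cL$, and the determinant of a basis is a reduced equation of the discriminant $D$. Thus $D$ is a \emph{free divisor}; see K.~Saito \cite{Sa} and Looijenga \cite{Lo}. Van Straten \cite{vS} proved the same for space curves.

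Buchweitz, Ebeling and Graf von Bothmer \cite{BEB} turned this into a general criterion, recalled in \ref{thm:BEB}. If $S$ is smooth, $\cL$ is free, and $\codim_S f(\Sing X)\ge2$, then $D$ is free with $\cL$ as its module of logarithmic vector fields. If the codimension is at least $3$, the endomorphism ring of the Jacobi ideal normalizes $D$. Freeness of $\cL$ is a hypothesis here. For Gorenstein surfaces they verify it when the conormal module is reflexive, which forces the whole obstruction space $T^2$ to vanish, and they leave open how far the criterion reaches in higher dimension. Later constructions of free divisors, such as \cite{BC,BP,MS}, go in other directions.

We determine $\cL$ for \emph{every} normal Gorenstein surface singularity. Even if the semi-universal base $S$ is reducible or non-reduced, there is an exact sequence
\[
\Omega^1_S\xrightarrow{\ g\ }\Der_S\longrightarrow T^1_{X/S}\longrightarrow0
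\]
with $g$ symmetric and with image $\cL$. On an arbitrary smoothing component, each part of the criterion then becomes an equivalence:
\begin{itemize}
\item $\cL$ is free exactly when the component is smooth, and then $g$ is a symmetric discriminant matrix;
\item in that case, $\det g$ is reduced exactly when $\codim f(\Sing X)\ge2$, and then $D$ is a free divisor;
\item in that case, the endomorphism ring of the Jacobi ideal normalizes $D$ exactly when $\codim f(\Sing X)\ge3$.
\end{itemize}
One might hope that a smooth base alone makes the reduced discriminant free. We show that this is false. As for higher dimensions, Gorenstein threefolds with smooth base need not have free discriminant, yet the criterion applies to non-complete intersections of every dimension $d\ge2$.

Symmetric discriminant matrices were known for reflection groups (Arnol'd \cite{Ar}), for hypersurface singularities (see Mond--Schulze \cite{MS}), and, by an explicit computation, for the simple elliptic singularity $\widetilde A_4$ in \cite{BEB}. Our construction uses two known ingredients: local duality for $T^1$, as in the work of Herzog \cite{He} and Wahl \cite{W2}, and the extension of vector fields from the special fibre, which underlies the work of Greuel--Looijenga \cite{GL}. The additional ingredient is the reciprocity law \ref{lem:rec}.

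Section 1 collects the results we quote. Section 2 constructs $g$, and Section 3 proves the main theorem on smoothing components. Section 4 treats other fibre dimensions. Section 5 presents the non-free discriminant, which comes from a K3 surface of genus $11$.

\section{Background on Discriminants and Smoothing Components}

We work with complex analytic germs and their finite modules of differentials. Statements of \cite{BEB} are numbered as in the arXiv version.

\begin{sit}\label{sit:KS}
Let $f:X\to S$ be flat, with special fibre $X_0$ having an isolated singular point. Write $A,B,B_0$ for the local rings of $S,X,X_0$, and $\fm\subset A$ for the maximal ideal. For a finite $A$--module $N$, let $T^0_{X\to S}(N)$ consist of the derivations $\xi:B\to B\otimes_AN$ that restrict to a derivation $\bar\xi:A\to N$. The Kodaira-Spencer map $\delta$ fits into an exact sequence
\[
T^0_{X\to S}(N)\xrightarrow{\ \xi\mapsto\bar\xi\ }\Der(A,N)\xrightarrow{\ \delta\ }T^1_{X/S}(B\otimes_AN)\,.
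\]
For $N=A$, the kernel of $\delta$ is the module $\cL\subseteq\Der_S$ of \emph{liftable} vector fields.

If $f$ is versal, $\delta$ is surjective for all $N$; see \cite{Fl} and \cite[1.12]{BEB}. If $f$ is semi-universal, $\delta$ is bijective for $N=\CC$. Conversely, if $S$ is smooth and $\delta$ is surjective for $N=\CC$, then $f$ is versal. A versal deformation differs from the semi-universal one by a smooth factor, which does not affect the freeness of $\cL$ or of the discriminant.
\end{sit}

\begin{sit}\label{sit:free}
A reduced hypersurface $D=\{h=0\}$ in a smooth germ $S$ is \emph{free} if the module $\Der_S(-\log D)$ of vector fields tangent to it is free. The partial derivatives of $h$ generate the Jacobi ideal $J\cong\Der_S/\Der_S(-\log D)$ of $\cO_D$. If $D$ is free and singular, then $J$ is maximal Cohen-Macaulay and $\cO_D/J$ is Cohen-Macaulay of dimension $\dim S-2$; see \cite{Al}.

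From now on, $D$ denotes the reduced locus of singular fibres of $f$. Liftable vector fields are tangent to it. If $S$ is smooth and $\cL$ is free of rank $\dim S$, a matrix of the inclusion $\cL\subseteq\Der_S$ is a \emph{discriminant matrix}. By Saito's criterion \cite{Sa}, its determinant is reduced if, and only if, $\cL=\Der_S(-\log D)$.
\end{sit}

\begin{theorem}[{\cite[Thm.~2.5]{BEB}}]\label{thm:BEB}
Let $f$ be versal, $S$ smooth, and $\cL$ free. If $\codim_Sf(\Sing X)\ge2$, then $D$ is free, $\cL=\Der_S(-\log D)$, and $T^1_{X/S}\cong J$. If the codimension is at least $3$, then $\End_{\cO_S}(T^1_{X/S})$ is the normalization of $\cO_D$.
\end{theorem}

All these hypotheses hold for a versal map between smooth germs \cite{Lo}.

\begin{sit}\label{sit:open}
A \emph{smoothing component} $S$ is an irreducible component of the semi-universal base $\fS$, with its reduced structure, over which the general fibre is smooth. Suppose that the fibre over a nearby point $s$ has singular points $p_1,\dots,p_r$. By openness of versality \cite{Fl},
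\[
(\fS,s)\cong\fS_1\times\dots\times\fS_r\times\CC^k,
\]
and the family at $p_i$ is pulled back from its semi-universal deformation over $\fS_i$. The case $r=0$ shows that $\fS$ is generically reduced along $S$.

If $S$ is smooth and $s\in S$, then $(S,s)\cong S_1\times\dots\times S_r\times\CC^k$ for smooth smoothing components $S_i\subseteq\fS_i$, each of positive dimension. The stalk $\cL_s$ is generated by the liftable vector fields on the $S_i$ and the coordinate fields on $\CC^k$. The former vanish at the origin by semi-universality. Hence the minimal number of generators of $\Der_{S,s}/\cL_s$ is
\[
e(s):=\dim S_1+\dots+\dim S_r\,.
\]
\end{sit}

\begin{sit}\label{sit:surf}
Let $X_0$ be a normal surface singularity of geometric genus $p_g$. For a smoothing, let $\mu=\mu_++\mu_0+\mu_-$ be the second Betti number of the Milnor fibre, split according to the signs of the intersection form. We use three theorems.
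\begin{enumerate}
\item (Scheja--Wiebe \cite{SW}) If a derivation of $B_0$ is not nilpotent on the cotangent space, then $X_0$ is quasi-homogeneous.
\item (Wahl \cite{W1}; see \cite[Thms.~1.1, 1.2]{W3}) If $X_0$ is Gorenstein and quasi-homogeneous, every smoothing component has dimension $\mu$.
\item (Steenbrink \cite{St}) One has $\mu_++\mu_0=2p_g$.
\end{enumerate}
Recall also that a Gorenstein singularity with $p_g=0$ is a rational double point. Its semi-universal deformation has smooth base and smooth total space.
\end{sit}

\begin{sit}\label{sit:sect}
Our examples are isolated singularities $X_0$ cut out of a germ $Y$ by a regular sequence $\varphi=(\varphi_1,\dots,\varphi_c)$, $c\ge1$. The Zariski-Jacobi sequence reads
\[
B_0^c\longrightarrow T^1_{X_0}\longrightarrow T^1_Y(B_0)\longrightarrow0\,,\qquad T^2_{X_0}\cong T^2_Y(B_0)\,.
\]
Suppose that $T^1_Y(B_0)=0$. Choose $m_1,\dots,m_k\in\cO_Y^c$ that vanish at $0$ and span $T^1_{X_0}$ together with the constant vectors. Then
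\[
f:X=Y\times\CC^k\to\CC^c\times\CC^k,\qquad(y,w)\mapsto\Bigl(\varphi(y)+\sum w_jm_j(y),\,w\Bigr)
\]
is versal. If $Y$ has an isolated singularity, then $\codim_Sf(\Sing X)\ge c$ and $X_0$ is smoothable. Dividing by one $\varphi_j$ at a time shows that $T^1_Y(B_0)=0$ whenever $T^i_Y=0$ for $1\le i\le c+1$.

For an isolated Cohen-Macaulay singularity $Y$ of dimension $n$, the higher homology of the cotangent complex tensored with $\omega_Y$ has finite length. Local duality therefore gives
\begin{equation}\label{eq:dual}
T^i_Y\cong H^{n-i}_{\{0\}}(\Omega^1_Y\otimes\omega_Y)^\vee\qquad(1\le i\le n)\,,
\end{equation}
where $^\vee$ denotes the dual vector space.
\end{sit}

\section{A Symmetric Form on the Versal Base}

\emph{In this section, $f:X\to S$ is the semi-universal deformation of a normal Gorenstein surface singularity $X_0$. Nothing is assumed about $S$.} Unadorned tensor products are over $A$.

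The first lemma uses only versality; compare \cite{GL}.

\begin{lemma}\label{lem:ext}
Every derivation $\theta$ of $B_0$ is induced by some $\xi\in T^0_{X\to S}(A)$ with $\bar\xi(A)\subseteq\fm$.
\end{lemma}

\begin{proof}
Write $B=Q/I$ with $Q=A\{z_1,\dots,z_n\}$. For a finite $B$--module $M$, the module $T^1_{X/S}(M)$ is the cokernel of $\Der_A(Q,M)\to\Hom_Q(I,M)$. The class $\delta(\eta)$ is represented by $\tilde\eta|_I$, where $\tilde\eta$ extends $\eta$ and kills the $z_i$.

Lift $\theta$ to $\tilde\theta\in\Der_A(Q,B)$. It maps $I$ into $\fm B$, which equals $B\otimes\fm$ by flatness. Since $\delta$ is surjective for $N=\fm$, there are $\eta\in\Der(A,\fm)$ and $\theta'\in\Der_A(Q,\fm B)$ such that $\xi=\tilde\theta-\tilde\eta-\theta'$ kills $I$. This $\xi$ is as required.
\end{proof}

\begin{sit}
Choose $x,y\in B$ that vanish on the critical locus of $f$ and form a system of parameters of $B_0$. Then $B$ is finite and free over $P=A\{x,y\}$. As $B_0$ is Gorenstein, $\omega_{X/S}\cong\Hom_P(B,P)$ is free over $B$ on one generator $\ell$. Define
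\[
\res:B_{xy}\to A\,,\qquad\res(b)=\text{coefficient of }x^{-1}y^{-1}\text{ in }\ell(b)\,,
\]
where subscripts on rings and modules denote localization. This map is $A$--linear and vanishes on $B_x+B_y$. Modulo $\fm$ it induces the trace $H^2_{\{0\}}(B_0)\to\CC$ of local duality.

Off the critical locus, $\omega_{X/S}=\Omega^2_{X/S}$. The resulting trivialization of $\Omega^2_{X/S}$ extends, by Hartogs' theorem in the variables $x,y$, to a map $\Omega^2_{B/A}\to B$, which becomes bijective on inverting $x$ or $y$. With $T=\Der_A(B)$, we thus obtain compatible non-degenerate alternating forms $\varpi$ on the projective modules $T_x$, $T_y$, $T_{xy}$. Put
\[
\langle a,b\rangle=\res\varpi(a,b)\qquad(a,b\in T_{xy})\,.
\]
This is an alternating $A$--bilinear form, and \emph{both $T_x$ and $T_y$ are isotropic}. It extends to pairings $(T_{xy}\otimes N)\times(T_{xy}\otimes N')\to N\otimes N'$.
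\end{sit}

\begin{sit}
On inverting $x$ or $y$, the sequence
\[
0\to B\otimes\Omega^1_A\to\Omega^1_B\to\Omega^1_{B/A}\to0
\]
becomes split exact. Choose sections $\sigma_x$ over $B_x$ and $\sigma_y$ over $B_y$ of the last map. Their difference is the Kodaira-Spencer cocycle
\[
\kappa=\sigma_x-\sigma_y\in T_{xy}\otimes\Omega^1_A\,.
\]
An element $\xi\in T^0_{X\to S}(N)$, viewed as a linear map on $\Omega^1_B$, has two vertical parts $\xi_x=\xi\sigma_x\in T_x\otimes N$ and $\xi_y=\xi\sigma_y\in T_y\otimes N$. They satisfy
\begin{equation}\label{eq:diff}
\xi_x-\xi_y=(1\otimes\bar\xi)(\kappa)\,.
\end{equation}
We define an $A$--linear map
\[
\lambda:T^0_{X\to S}(N)\to N\otimes\Omega^1_A\,,\qquad\lambda(\xi)=\langle\xi_x+\xi_y,\kappa\rangle\,.
\]
\end{sit}

\begin{lemma}[Reciprocity]\label{lem:rec}
For $\xi\in T^0_{X\to S}(N)$ and $\zeta\in T^0_{X\to S}(A)$,
\[
(1\otimes\bar\zeta)(\lambda(\xi))=\bar\xi(\lambda(\zeta))\quad\text{in }N\,.
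\]
\end{lemma}

\begin{proof}
By \eqref{eq:diff} and isotropy, the left side equals
\[
\langle\xi_x+\xi_y,\zeta_x-\zeta_y\rangle=\langle\xi_y,\zeta_x\rangle-\langle\xi_x,\zeta_y\rangle=\langle\xi_y,\zeta_x\rangle+\langle\zeta_y,\xi_x\rangle\,.
\]
The last expression is unchanged when $\xi$ and $\zeta$ are exchanged.
\end{proof}

\begin{lemma}\label{lem:onto}
The map $\lambda:T^0_{X\to S}(A)\to\Omega^1_A$ is surjective.
\end{lemma}

\begin{proof}
By Nakayama's lemma, it suffices to show that a tangent vector $v:\Omega^1_A\to\CC$ vanishing on the image is zero. The class $\delta(v)\in T^1_{X_0}=\Ext^1_{B_0}(\Omega^1_{B_0},B_0)$ is that of the conormal sequence
\[
0\to B_0\to E\to\Omega^1_{B_0}\to0
\]
of the first order deformation defined by $v$. The maps $\sigma_x,\sigma_y$ induce sections of this sequence, with difference $\kappa_v=(1\otimes v)(\kappa)$.

Every class in $H^1_{\{0\}}(\Omega^1_{B_0})$ is represented by a $1$--form $\alpha$ on the punctured spectrum. Up to sign, its Yoneda product with $\delta(v)$ is the \v Cech class of $\alpha(\kappa_v)$ in $H^2_{\{0\}}(B_0)$. We can write $\alpha=\varpi(\theta,\cdot)$ for a vector field $\theta$, which is a derivation of $B_0$ by normality. Extend it to $\xi$ as in \ref{lem:ext}. Both $\xi_x$ and $\xi_y$ reduce to $\theta$ modulo $\fm$, so
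\[
2\res\alpha(\kappa_v)=2\langle\theta,\kappa_v\rangle=v(\lambda(\xi))=0\,.
\]
Thus $\delta(v)$ pairs to zero with all of $H^1_{\{0\}}(\Omega^1_{B_0})$. Local duality gives $\delta(v)=0$, and semi-universality gives $v=0$.
\end{proof}

\begin{theorem}\label{thm:form}
There is a homomorphism $g:\Omega^1_A\to\Der(A)$ with $g(\alpha)(\beta)=g(\beta)(\alpha)$ such that, for every finite $A$--module $N$, the induced sequence
\[
N\otimes\Omega^1_A\xrightarrow{\ g_N\ }\Der(A,N)\xrightarrow{\ \delta\ }T^1_{X/S}(B\otimes N)\to0
\]
is exact. In particular, $\cL=g(\Omega^1_A)$.
\end{theorem}

\begin{proof}
Let $\zeta\in T^0_{X\to S}(A)$. If $\lambda(\zeta)=0$, then $\bar\zeta$ vanishes on the image of $\lambda$ by \ref{lem:rec}, so $\bar\zeta=0$ by \ref{lem:onto}. Hence $g(\lambda(\zeta)):=\bar\zeta$ defines a homomorphism on $\Omega^1_A$. It is symmetric by \ref{lem:rec}.

The derivations $\bar\zeta\otimes n$, $n\in N$, lift, so $\delta g_N=0$. Conversely, an element of $\ker\delta$ has the form $\bar\xi$ with $\xi\in T^0_{X\to S}(N)$. For $\alpha=\lambda(\zeta)$, reciprocity and symmetry give
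\[
\bar\xi(\alpha)=(1\otimes g(\alpha))(\lambda(\xi))=g_N(\lambda(\xi))(\alpha)\,.
\]
Thus $\bar\xi=g_N(\lambda(\xi))$. Finally, $\delta$ is surjective by versality.
\end{proof}

\section{Free Divisors in Smoothing Components}

\emph{In this section, $X_0$ is a normal Gorenstein surface singularity and $f:X\to S$ is the restriction of its semi-universal deformation to a smoothing component.}

The necessity of the codimension conditions rests on the following lemma.

\begin{lemma}\label{lem:qh}
If $S$ is smooth and the linear part of some $\eta\in\cL$ is not nilpotent, then $\dim S=2p_g+\mu_-$.
\end{lemma}

\begin{proof}
Let $\xi$ lift $\eta$. Since $\eta$ vanishes at $0$, the field $\xi$ induces a derivation $\theta$ of $B_0$, which preserves the maximal ideal because the singularity is isolated. By \ref{sit:surf}, it suffices to show that $\theta$ is not nilpotent on the cotangent space.

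Suppose it is. The semisimple part of $\xi$ is a derivation of the completion $\widehat B$ that extends the semisimple part of $\eta$. Choose coordinates $t_j$ of $\widehat A$ and lifts $z_i\in\widehat B$ of a basis of the cotangent space of $X_0$, all of them eigenvectors. The $z_i$ have eigenvalue $0$, and we may assume that the eigenvalues $c_j$ of the $t_j$ satisfy $c_1\ne0$.

The kernel of $\CC[\![z,t]\!]\to\widehat B$ is stable under $\sum c_jt_j\partial/\partial t_j$, hence under projection to the eigenvalue $0$. So the equations of $X_0$ lift to equations of $X$ that contain no monomial $t_1z^\nu$. The Kodaira-Spencer class of $\partial/\partial t_1$ in $T^1_{X_0}$ then vanishes, contradicting semi-universality.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $S$ be any smoothing component of a normal Gorenstein surface singularity.
\begin{enumerate}
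\item There is a symmetric homomorphism $g:\Omega^1_S\to\Der_S$ with cokernel $T^1_{X/S}$ that induces an isomorphism $\Omega^1_S/\mathrm{torsion}\cong\cL$.
\item The module $\cL$ is free if, and only if, $S$ is smooth. Then $g$ is a symmetric discriminant matrix, and $D$ is the zero set of $\det g$.
\item For smooth $S$, the following are equivalent:
\[
\det g\text{ is reduced};\qquad\cL=\Der_S(-\log D);\qquad\codim_Sf(\Sing X)\ge2\,.
\]
If they hold, $D$ is a free divisor with Jacobi ideal $J\cong T^1_{X/S}$.
\item If the conditions in {\rm(3)} hold, then $\End_{\cO_S}(T^1_{X/S})$ is the normalization of $\cO_D$ if, and only if, $\codim_Sf(\Sing X)\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply \ref{thm:form} on the full base $\fS$ with $N=\cO_S=\cO_\fS/\mathfrak p$. As $\fS$ is generically reduced along $S$, the module $\mathfrak p/\mathfrak p^2$ is torsion over $\cO_S$. Hence $\Der(\cO_\fS,\cO_S)=\Der_S$, and $g_N$ factors through a symmetric map $g:\Omega^1_S\to\Der_S$ with image $\cL$ and cokernel $T^1_{X/S}$. This cokernel is torsion, since the general fibre is smooth. Source and target have the same rank and the target is torsion-free, so $\ker g$ is the torsion submodule.

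(2) If $S$ is smooth, then $\cL\cong\Omega^1_S$ is free. By \ref{sit:open}, the corank of $g$ at $s$ is $e(s)$, which is positive exactly on $D$. Conversely, let $\cL$ be free. Choose functions $t_1,\dots,t_{\dim S}$ whose differentials form a basis of $\Omega^1_S/\mathrm{torsion}$. The dual basis consists of derivations $\partial_i$ with $\partial_i(t_j)=\delta_{ij}$. By Zariski's lemma \cite{Li}, $\widehat\cO_S$ is then a power series ring in the $t_j$ over a subring. That subring is a zero-dimensional domain, so it is $\CC$ and $S$ is smooth.

(3) The first two conditions are equivalent by \ref{sit:free}. Outside $f(\Sing X)$ the fibres are local complete intersections. There $S=\fS$, and $f$ is a versal map between smooth spaces, so $\det g$ is reduced by \ref{thm:BEB}. Thus the third condition implies the first.

Conversely, let $\det g$ be reduced and let $s$ be a smooth point of $D$. Then $e(s)=1$. So the fibre has a single singular point, its component $S_1$ has dimension one, and the liftable vector fields on $S_1$ are generated by $t\,\partial/\partial t$. By \ref{lem:qh}, this singularity has $p_g=0$. It is a rational double point with one-dimensional base, that is, a node, and $X$ is smooth over $s$. Hence $f(\Sing X)\subseteq\Sing D$, which has codimension at least $2$ in $S$.

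(4) Let $\widetilde\cO$ be the normalization of $\cO_D$. The ring $\End(J)$ lies between $\cO_D$ and $\widetilde\cO$, and satisfies Serre's condition $S_2$ because $J$ does. By \ref{thm:BEB}, it equals $\widetilde\cO$ outside $f(\Sing X)$. This proves sufficiency, just as in \cite{BEB}.

For necessity, assume that $J\widetilde\cO=J$ and that $f(\Sing X)$ has a component $\Sigma$ of codimension $2$. At a general point $s\in\Sigma$, choose coordinates $(x,y,t_1,\dots,t_k)$ with $\Sigma=\{x=y=0\}$. By generality, at each point over $s$ the normalization of $D$ is smooth, with coordinates $(u,t_1,\dots,t_k)$ in which $x,y$ generate an ideal $(u^m)$. Then $\partial x/\partial t_j$ and $\partial y/\partial t_j$ also lie in $(u^m)$. Differentiating the reduced equation $h(x,y,t)=0$ of $D$ on the normalization gives
\[
\frac{\partial h}{\partial t_j}=-\frac{\partial h}{\partial x}\frac{\partial x}{\partial t_j}-\frac{\partial h}{\partial y}\frac{\partial y}{\partial t_j}\in(x,y)J\widetilde\cO=(x,y)J\,.
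\]
So $J_s$ is generated by two elements, and $e(s)\le2$.

Every factor $S_i$ at $s$ has a reduced determinant, so a factor of dimension one belongs to a node, as in (3). Since $X$ is singular over $s$, there must be a single factor $S_1$, of dimension two. Its discriminant $D_1$ is a plane curve whose Jacobi ideal has two generators and is an ideal of the normalization, hence isomorphic to it. The number of generators of the normalization is the multiplicity of $D_1$, which is therefore at most $2$. So $D_1$ is quasi-homogeneous. Its Euler field is logarithmic, hence liftable, and \ref{lem:qh} gives $2=2p_g+\mu_-$.

The general fibre over $D_1$ has a node, whose vanishing cycle has self-intersection $-2$. Thus $\mu_-\ge1$ and $p_g=0$. The singularity is a rational double point and $X$ is smooth over $s$, a contradiction.
\end{proof}

\begin{remark}
Both cases in (2) occur. The base for a simple elliptic singularity of degree $6$ is a line times the cone over $\PP^1\times\PP^2$ \cite{Me}, so there $\cL$ is not free. On any normal smoothing component, $\det g$ still shows that $-2K_S$ is linearly equivalent to an effective divisor supported on $D$.
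\end{remark}

\begin{example}
Let $Y$ be the cone over a Grassmannian $G(r,m)$ with $3\le r\le m-3$, and let $n=\dim Y$. Christophersen and Ilten \cite{CI} proved that $T^i_Y=0$ for $1\le i<n$ and $T^n_Y\ne0$. Let $X_0$ be any normal surface singularity cut out at the vertex by $n-2$ functions. By \ref{sit:sect}, its base is smooth and $\codim_Sf(\Sing X)\ge n-2\ge8$. So its discriminant is free, has a symmetric discriminant matrix, and is normalized in one step.

On the other hand, $T^2_{X_0}\cong T^2_Y(B_0)$ is the submodule of $T^n_Y$ killed by the $n-2$ functions, and this is not zero. The conormal module is therefore not reflexive, and \cite[Thm.~4.7]{BEB} covers none of these singularities.
\end{example}

\section{Other Fibre Dimensions}

Theorem \ref{thm:main} does not extend to Gorenstein threefolds.

\begin{example}
Let $Y$ be the cone over $G(2,5)$, and let $f:Y\to\CC^4$ be a general linear map. The fibre $X_0$ is the cone over the quintic del Pezzo surface $V$. One has $H^1(\Omega^1_V(k))=0$ for $k\ne0$, by \cite{To} and Serre duality. So $T^1_{X_0}$ lies in degree $-1$ by \eqref{eq:dual}. As $T^i_Y=0$ for $1\le i\le6$ \cite{CI}, the map $f$ is versal by \ref{sit:sect}.

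The dual variety of $G(2,5)$ has codimension $3$ and degree $5$, and each tangent hyperplane touches along a plane. Hence the critical locus consists of five linear spaces of dimension $3$, and $D$ consists of five hyperplanes in general position in $\CC^4$. This arrangement is indecomposable, so its logarithmic vector fields with coefficients of degree at most one are multiples of the Euler field. A basis would have a determinant of degree at least $1+2+2+2>5$. Thus $D$ is not free, and by \ref{thm:BEB} neither is $\cL$.
\end{example}

There is nevertheless a sufficient condition in every dimension. Its proof adapts the Buchsbaum-Rim resolution familiar from complete intersections. Put $\Theta^p_X=\Hom(\Omega^p_X,\cO_X)$.

\begin{theorem}\label{thm:depth}
Let $f:X\to S$ be a versal deformation of a smoothable isolated Cohen-Macaulay singularity of dimension $d$, with $S$ smooth of dimension $s$. If
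\[
\depth\Theta^p_X\ge p\qquad\text{for }s<p\le s+d\,,
\]
then $\cL$ is free.
\end{theorem}

\begin{proof}
By \cite[Cor.~1.14]{BEB}, $T^1_X(B\otimes_AN)=0$ for all finite $N$. So the functor $N\mapsto\Der(B,B\otimes_AN)$ is exact. Hence $\Theta^1_X$ is flat over $A$ and has depth at least $s$. The same vanishing shows that $T^1_{X/S}$ is the cokernel of $df:\Theta^1_X\to B^s$.

Contraction with the components of $df$ defines the Buchsbaum-Rim complex \cite[A2.6]{Ei}
\[
0\to\Theta^{s+d}_X\otimes\Sym^{d-1}\CC^s\to\dots\to\Theta^{s+2}_X\otimes\CC^s\to\Theta^{s+1}_X\to\Theta^1_X\to B^s,
\]
of which only the last two terms are present if $d=0$. Its term $K_i$ in homological degree $i$ has depth at least $s-1+i$. It is exact off the critical locus, which has dimension at most $s-1$. For a prime $\mathfrak q$ in that locus,
\[
\depth(K_i)_{\mathfrak q}\ge\depth K_i-\dim B/\mathfrak q\ge i\,.
\]
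The acyclicity lemma \cite{PS}, applied at a minimal prime of the support of the higher homology, shows that this support is empty. So the complex resolves $T^1_{X/S}$, and $\depth T^1_{X/S}\ge s-1$. Thus $T^1_{X/S}=\Der_S/\cL$ has projective dimension at most one over $A$.
\end{proof}

For $d=0$ the condition is empty, and for $d=1$ it says that $\omega_X^*$ is maximal Cohen-Macaulay. The hypotheses on the vector fields of $X$ in \cite[Thms.~3.1, 4.3]{BEB} are therefore not needed for the freeness of $\cL$.

\begin{prop}
Let $2\le d\le a$, and let $Y$ be the cone over the Segre variety $\PP^a\times\PP^{a+1}$, of dimension $n=2a+2$. Let $X_0$ be any isolated singularity of dimension $d$ cut out at the vertex by $n-d$ functions. Then $X_0$ is not Gorenstein, its versal base is smooth, and its discriminant is a free divisor normalized by $\End_{\cO_S}(T^1_{X/S})$.
\end{prop}

\begin{proof}
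Grade $P=\CC[x_0,\dots,x_a,y_0,\dots,y_{a+1}]$ by giving the $x_i$ weight $1$ and the $y_i$ weight $-1$. The coordinate ring of $Y$ is $P_0$, and $\omega_Y\cong P_1$ is not principal. By the K\"unneth formula, $P_m=\bigoplus_kH^0(\cO(k+m,k))$ is maximal Cohen-Macaulay for $-a\le m\le a+1$.

Let $W^j_m$ be the part of weight $m$ of $\Omega^j_P$. It is a sum of modules $P_{m'}$ with $|m'-m|\le j$. Let $Z^j_m\subseteq W^j_m$ be the kernel of the contraction $\iota$ with the Euler field of the grading. This is the reflexive hull of $\Omega^j_Y\otimes P_m$. For $m\ne0$, Cartan's formula gives exact sequences
\[
0\to Z^j_m\to W^j_m\xrightarrow{\ \iota\ }Z^{j-1}_m\to0\,.
\]
By induction on $j$, the modules $Z^j_{-1}\cong\Theta^{n-j}_Y$ are maximal Cohen-Macaulay for $j\le a-1$. So is $Z^1_1$.

Write $x,x',x''$ and $y,y'$ for variables of weight $1$ and $-1$. Then $Z^1_1=\iota W^2_1$ is generated by the forms
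\begin{align*}
y\,\iota(dx\wedge dx')&=x\,d(x'y)-x'\,d(xy)\,,\\
x'\,\iota(dx\wedge dy)&=x'\,d(xy)\,,\\
xx'x''\,\iota(dy\wedge dy')&=x'x''y'\,d(xy)-x'x''y\,d(xy')\,.
\end{align*}
Hence $\Omega^1_Y\otimes\omega_Y\to Z^1_1$ is surjective, with kernel of finite length. By \eqref{eq:dual}, $T^i_Y=0$ for $1\le i<n$. Now \ref{sit:sect} provides a versal deformation with $X=Y\times\CC^k$, with $s=n-d+k$, and with $\codim_Sf(\Sing X)\ge n-d\ge4$. For $p>s$, the module $\Theta^p_X$ is a sum of pull-backs of modules $\Theta^{n-j}_Y$ with $j\le d-1$. So \ref{thm:depth} and \ref{thm:BEB} apply.
\end{proof}

\section{A Non-free Discriminant from a K3 Surface of Genus Eleven}

Theorem \ref{thm:main} leaves open whether the reduced divisor $D$ is free when $\det g$ has multiple factors. We show that it need not be, even if the whole base is smooth.

\begin{sit}\label{sit:K3}
Let $V\subset\PP^{11}$ be a very general K3 surface of degree $20$, with Picard group generated by the hyperplane class. Its cone $Y\subset\CC^{12}$ is Gorenstein, with $\omega_Y\cong\cO_Y$ as graded modules. Let $l_1,l_2$ be general linear forms. Then $C=Y\cap\{l_2=0\}$ is the cone over a canonical curve of genus $11$. We use two facts.
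\begin{enumerate}
\item[(a)] By Totaro \cite{To} and Serre duality, $H^1(\Omega^1_V(k))=0$ for $k\ne0$. Since $\chi(\Omega^1_V(1))=0$, it follows that $H^0(\Omega^1_V(k))=0$ for $k\le1$.
\item[(b)] By Ciliberto--Lopez--Miranda \cite{CLM}, the Gaussian map of the curve has corank one. By Wahl \cite{W2}, this means that $\dim(T^1_C)_{-1}=1$.
\end{enumerate}
\end{sit}

\begin{lemma}\label{lem:K3}
The space $T^1_Y$ has dimension $19$ and lies in degree $0$, and $T^2_Y=0$.
\end{lemma}

\begin{proof}
The sheaf on $V$ associated with $\Omega^1_Y$ is the extension of $\cO_V$ by $\Omega^1_V$ given by the hyperplane class. So (a) shows that $H^2_{\{0\}}(\Omega^1_Y)$ is the primitive part of $H^1(\Omega^1_V)$, in degree $0$. It also shows that $H^1_{\{0\}}(\Omega^1_Y)$ vanishes in degrees at most $1$. By \eqref{eq:dual}, the claim on $T^1_Y$ follows, and $T^2_Y$ lies in degrees at most $-2$.

Next, $T^1_C$ vanishes in degrees at most $-2$. Otherwise, after multiplying by linear forms, we find a non-zero homomorphism $\psi:I_C\to\cO_C$ of degree $-2$ on the ideal of $C\subset\CC^{11}$. Its multiples by linear forms span a space of dimension $11$, which by (b) contains ten independent directional derivatives. These kill every quadric in $\ker\psi$. As $I_C$ contains $36$ independent quadrics, it would contain the square of a non-zero linear form, which is absurd.

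The Kodaira-Spencer class of $l_2:Y\to\CC$ is not zero. Otherwise some derivation $\cO_Y\to\cO_C$ of degree $-1$ sends $l_2$ to $1$. As $(T^1_Y)_{-2}=0$, it lifts to a vector field on $Y$ that does not vanish at the isolated singular point, which is impossible. By (b) and \ref{sit:sect}, $T^1_Y(\cO_C)$ therefore vanishes in negative degrees.

An element of top degree $k\le-2$ in $T^2_Y$ is killed by $l_2$, so it comes from $T^1_Y(\cO_C)_{k+1}=0$. Hence $T^2_Y=0$.
\end{proof}

\begin{theorem}\label{thm:K3}
The double cover
\[
X_0=\{(y,u)\in Y\times\CC\mid u^2+l_1(y)=l_2(y)=0\}
\]
of $C$ is a smoothable normal Gorenstein surface singularity with smooth versal base. Its reduced discriminant is not a free divisor.
\end{theorem}

\begin{proof}
\emph{The versal family.} The general pencil spanned by $l_1,l_2$ is a Lefschetz pencil with $20$ base points. Comparing Euler characteristics, it has $24+20+40=84$ nodal members, say $l_1+2c_il_2$. Since the base points are reduced, $X_0$ has an isolated singularity. It is Gorenstein, hence normal.

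By \ref{lem:K3}, the space $T^1_Y$ is realized by a family $\cY\to(\CC^{19},0)$ of cones over K3 surfaces, with parameters $b_1,\dots,b_{19}$. As $T^2_Y=0$ and $B_0$ is free over $\cO_C$, the module $T^1_Y(B_0)$ is generated by $T^1_Y$. Therefore $T^1_\cY(B_0)=0$. We apply \ref{sit:sect} to the equations
\[
b_1,\ \dots,\ b_{19},\quad u^2+l_1,\quad l_2
\]
on $\cY\times\CC$, and obtain a versal deformation $f:X\to S$ with smooth base.

Take for the $m_j$ distinct vectors with a single non-zero entry, a monomial in $u$ and $y$. We include the perturbation of $l_2$ by $u$, and omit that of $u^2+l_1$ by $u$, which is trivial. Giving $b,u,y$ the weights $0,1,2$ makes $f$ weighted homogeneous. Exactly three coordinates on $S$ have positive weight, say $v,p,q$ of weights $1,2,2$. Call the others $w$. At most $19+2\cdot13=45$ of them have weight zero. Over the slice $w=0$, the family is
\[
u^2+l_1(y)=p\,,\qquad uv+l_2(y)=q\,,\qquad y\in Y\,.
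\]

\emph{The discriminant on the slice.} A point is critical if $y=0$, or if $y$ lies over the node of the $i$th member and $u=-c_iv$. So $D$ meets the slice in the zero set of
\[
H=(q^2-pv^2)\,h_1\cdots h_{84}\,,\qquad h_i=p+2c_iq+c_i^2v^2.
\]
In particular $X_0$ is smoothable, and $D$ is a hypersurface by \ref{thm:main}. Let $h$ be a reduced weighted homogeneous equation of $D$. We claim that $h|_{w=0}=H$ up to a constant. It suffices to show that $D$ is smooth and transverse to the slice at a general point of each component of $\{H=0\}$. The fibre over such a point has just one singular point.

On $h_i=0$, use $l_2$ and two coordinates on $V$ as local coordinates on $Y$. The second equation eliminates $l_2$, and the first becomes
\[
(l_1+2c_il_2)(y)+(u+c_iv)^2=h_i\,.
\]
This is a node, versally unfolded by $p$, as required.

On $q^2=pv^2$, the singular point is a point $z$ of the manifold $Z=\{y=0\}\subset X$ with $u\ne0$. Near $z$, the map $f$ embeds $Z$ as a hypersurface transverse to the slice. It remains to exclude critical points off $Z$ that converge to $z$. Since $X$ is a family of cones over smooth surfaces, the tangent spaces along such a sequence have a limit $T_yY\oplus T_zZ$ with $y\ne0$. On this space $df$ is surjective unless $2ul_2-vl_1$ vanishes on $T_yY$. That does not happen, because this general member of the pencil is smooth. The claim follows.

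\emph{Failure of freeness.} In $R=\CC[v,p,q]$, let $J_0$ be generated by the partial derivatives of $H$, and let $J_1\supseteq J_0$ be generated by the restrictions of all partial derivatives of $h$. Both ideals contain $H$, and $\dim R/J_1\le1$ since $H$ is reduced.

Suppose that $D$ is free. By \ref{sit:free}, the coordinates $w$ then form a regular sequence on $\cO_D/J$, and $R/J_1$ is Cohen-Macaulay of dimension one. So $J_1$ contains every polynomial that lies in $J_0$ locally at each point other than the origin.

The polynomials $G_i=(q+c_iv^2)H/h_i$ have this property. It needs checking only where $h_i$ and another factor of $H$ vanish, and there $v\ne0$. With $r=q+c_iv^2$,
\[
q^2-pv^2=r^2-v^2h_i\,,\qquad h_j=h_i+2(c_j-c_i)r+(c_j-c_i)^2v^2.
\]
So exactly one other factor vanishes. If it is $h_j$, then locally $J_0=(h_i,h_j)$, which contains $G_i$. If it is $q^2-pv^2$, put $t=v^2h_i$. Locally $H$ is a unit times $t(r^2-t)$, and $J_0=(rt,\,r^2-2t)$ contains $r(r^2-t)$, hence $G_i$.

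Thus $J_1$ contains $G_1,\dots,G_{84}$. They have the weight of $H$, and restricting to $h_i=0$ shows that they are linearly independent. But the part of $J_1$ of that weight is spanned by the derivatives of $H$ along the $7$ monomial vector fields of weight zero on the slice, together with the restricted derivatives $\partial h/\partial w$ for the coordinates $w$ of weight zero. Its dimension is at most $7+45<84$, a contradiction.
\end{proof}

\begin{remark}
In this example $\cL$ is free, while $f(\Sing X)$ is a divisor. So the first codimension condition in \ref{thm:BEB} cannot be omitted, even if one asks only for freeness of $D$. In \cite[Thm.~4.7]{BEB} that condition is stated to follow from smoothability and reflexivity of the conormal module. The proof there verifies it for singularities linked to a complete intersection. We have not used this implication, and we do not decide it in general.
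\end{remark}

\end{document}
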